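\documentclass[notitlepage,11pt,a4paper]{scrartcl}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{main}[theo]{Main Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{df}[theo]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\im}{im}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\wh}{\widehat}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\parindent0pt
\parskip4pt
\title{Rings with only a set of preradicals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rings $R$ for which the preradicals, i.e.\ the subfunctors of the identity functor on the category of all left $R$-modules, form a set rather than a proper class. They are exactly the left pure semisimple rings. In particular an Artin algebra has only a set of preradicals if and only if it is of finite representation type. We make no assumption on the ring and work in ZFC.
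\end{abstract}

\section{Introduction}
Socles, radicals, traces and torsion submodules all assign a submodule to every module in a functorial way. Such an assignment is called a preradical, see \cite{BKN}. Let $R$ be a unital ring with Jacobson radical $J$. Modules are left $R$-modules of arbitrary size. Every module $M$ together with an element $m\in M$ defines a preradical $\tr_{M,m}$ by
\[
 \tr_{M,m}(X)=\sum_{f\in\Hom_R(M,X)}Rf(m),
\]
and an arbitrary preradical $\sigma$ is the sum of those $\tr_{M,m}$ with $m\in\sigma(M)$. The preradicals behave like the elements of a complete lattice \cite{RRRFS}, but there may be too many of them to form a set. We call $R$ \emph{small} if there is an infinite cardinal $\kappa$ such that every $\tr_{M,m}$ equals some $\tr_{M',m'}$ with $|M'|\le\kappa$. This is the precise meaning of having only a set of preradicals. If $R$ is small, a preradical is determined by its values on the modules of cardinality at most $\kappa$. Otherwise the $\tr_{M,m}$ already form a proper class.

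The Ulm subgroups show that $\mathbb{Z}$ is not small. Further rings which are not small were found in \cite{FCG}, and smallness was related to the representation type for some classes of finite dimensional algebras in \cite{FGP}. On the other hand it is known, and easy to see, that $R$ is small if it is \emph{left pure semisimple}, i.e.\ if every module is a direct sum of finitely generated modules. To our knowledge it has been open whether there are any other small rings, even among finite dimensional algebras. We show that there are none:

\begin{main}\label{main}
The preradicals on the category of left $R$-modules form a set if and only if $R$ is left pure semisimple.
\end{main}

A ring is of finite representation type if and only if it is pure semisimple on both sides, and for Artin algebras one side suffices (see \cite{Auslander} and \cite[Section 4.5]{Prest}). Thus we get:

\begin{cor}
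\begin{itemize}
\item[(a)] A ring $R$ is of finite representation type if and only if both $R$ and $R^{\mathrm{op}}$ are small.
\item[(b)] An Artin algebra is of finite representation type if and only if it is small.
\end{itemize}
\end{cor}

Shelah \cite{Shelah} constructed pathological large modules over rings which are not pure semisimple, starting from a descending chain of definable subgroups. The difficulty in our problem is that preradicals take submodules as values, and different subgroups may generate the same submodule. In section 2 we show that over a small ring certain infinite systems of equations become solvable after such a passage to generated submodules. We then remove this restriction under a noetherian hypothesis. The results are applied in section 3 to $R/J$ and to the injective envelopes of the simple modules:

\begin{prop}\label{perfect}
Every small ring is left perfect.
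\end{prop}

In section 4 we turn to the category $\G$ of additive functors from finitely presented right $R$-modules to abelian groups and prove:

\begin{theo}\label{noetherian}
If $R$ is small, then $-\otimes_RS$ is a noetherian object of $\G$ for every simple module $S$.
\end{theo}

The Main Theorem is deduced from this in subsection \ref{sub main}.

\section{Systems of equations}
Smallness passes to the factor rings $R/I$, as one sees on replacing $M'$ by $M'/IM'$. Apart from this we use it only in the following form. If $R$ is small and $m\in M$, then there are $r_1,\ldots,r_n\in R$ and $f_1,\ldots,f_n\in\End_R(M)$ with
\begin{equation}\label{span}
 m=\sum_{j=1}^n r_jf_j(m)\qquad\text{and}\qquad |\im f_j|\le\kappa\ \text{ for all } j.
\end{equation}
This follows from $m\in\tr_{M',m'}(M)$ and $m'\in\tr_{M,m}(M')$.

\subsection{Types and functors}
A \emph{formula} is always a pp-formula, i.e.\ a finite homogeneous system of $R$-linear equations in which some variables are existentially quantified. The \emph{type} $\pp(\bar a)$ of a tuple $\bar a$ in a module is the set of formulas it satisfies. The following standard facts can be found in \cite[Chapters 1, 4 and 12]{Prest}. We write $\wh N=-\otimes_RN$.

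\begin{itemize}
\item[(F1)] $\G$ is a locally coherent Grothendieck category. The functor $N\mapsto\wh N$ is fully faithful and right exact, commutes with direct sums and preserves finite presentation. The injective objects of $\G$ are the $\wh H$ with $H$ pure-injective. An element $a\in N$ is the same as a morphism $\wh R\to\wh N$, whose image we denote by $\gen a$. Sending $\pp(a)$ to the kernel of this morphism identifies the types in one variable with the subobjects of $\wh R$, and respects inclusions and finite generation. The same holds for $n$-tuples and $\wh R^{\,n}$.
\item[(F2)] A module $H$ is pure-injective if and only if every finitely solvable system of linear equations over $H$ is solvable. It suffices to test sets of formulas with parameters in one free variable. If $H$ is pure-injective, then $\End_R(H)$ is von Neumann regular modulo its radical. Moreover, for possibly infinite tuples $\bar a$ in $N$ and $\bar b$ in $H$ with $\pp(\bar a)\subseteq\pp(\bar b)$ some homomorphism $N\to H$ sends $\bar a$ to $\bar b$.
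\item[(F3)] The \emph{hull} of a type $p$ is the module $H(p)$ for which $\wh{H(p)}$ is an injective envelope of $\wh R/p$. It has a distinguished element of type $p$, and every endomorphism fixing this element is invertible. Every element of a pure-injective module is the distinguished element of a direct summand which is a hull of its type.
\item[(F4)] Every formula $\varphi$ has a \emph{free realisation}: a tuple in a finitely presented module which satisfies $\varphi$ and can be mapped to every tuple satisfying $\varphi$. Finite tuples in a direct sum of finitely presented modules have finitely generated types. If all finite tuples in $N$ have finitely generated types, then every finite subset of $N$ lies in a pure submodule which is pure-projective.
\end{itemize}

Note that $m=\sum r_jx_j$ implies $\gen m\subseteq\sum\gen{x_j}$.

\begin{lem}\label{free}
Let $C$ be a module and $\mathfrak q$ a subobject of $\wh C$. There is a homomorphism $C\to N$ such that $\wh C\to\wh N$ has kernel $\mathfrak q$ and the cokernel of $C\to N$ is a direct sum of finitely presented modules.
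\end{lem}
\begin{proof}
An injective envelope of $\wh C/\mathfrak q$ gives a homomorphism $g\colon C\to H$ with $\ker\wh g=\mathfrak q$. For every finite tuple $\bar c$ in $C$ and every formula in $\pp(g\bar c)$ we adjoin new generators to $C$, subject only to the relations which make them witnesses of this formula for $\bar c$. The resulting module $N$ has the required cokernel, and $g$ factors through it. Hence the finite tuples from $C$ have the same types in $N$ as in $H$, and the kernels agree by (F1).
\end{proof}

For $C=R$ and a type $p$ we denote this module by $N_p$ and the image of $1$ by $m_p$. By construction $m_p$ has type $p$ and can be mapped to every element satisfying $p$. A finite tuple $\bar b$ in $N_p$ involves only finitely many of the adjoined witnesses. Writing down their relations and the expression of $\bar b$ in terms of them, we obtain:
\begin{equation}\label{relative}
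 \text{there is a formula }\psi\in\pp(m_p,\bar b)\text{ such that }p(x)\cup\{\psi(x,\bar y)\}\text{ implies }\pp(m_p,\bar b).
\end{equation}

\subsection{Limit systems}
A \emph{system} is a set $\Phi(x,\bar y)$ of formulas in finitely many free variables. An element $a$ of a module $N$ \emph{solves} $\Phi$ if there is a tuple $\bar b$ in $N$ such that $(a,\bar b)$ satisfies all formulas of $\Phi$. We use the same wording for tuples in place of $a$. The elements which solve $\Phi$ form a subgroup of $N$. We call $\Phi$ a \emph{limit system} for $m\in N$ if it is the union of an increasing chain $(\Phi_i)_{i<\theta}$, with $\theta$ a limit ordinal, such that $m$ solves each $\Phi_i$.

The next proof uses a variant of the tree modules and the counting argument of \v{S}aroch \cite{Saroch}. The counting goes back to Hunter \cite{Hunter}.

\begin{prop}\label{limit}
Let $R$ be small and $m\in N$. There are $r_1,\ldots,r_n\in R$ and $x_1,\ldots,x_n\in N$ with $m=\sum r_jx_j$ such that each $x_j$ satisfies $\pp(m)$ and solves every limit system for $m$.
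\end{prop}
\begin{proof}
\textit{Step 1: a large module.} For each limit system $\Phi$ we fix a chain $(\Phi_i)_{i<\theta}$ as above. We write $\varphi\in\Phi$ as $\exists\bar z\,(A_\varphi\bar y+B_\varphi\bar z=c_\varphi x)$ and let $i(\varphi)$ be the least $i$ with $\varphi\in\Phi_i$. Choose cardinals $(\lambda_i)_{i<\theta}$ with $\lambda_0\ge\kappa+|R|$ and $2^{\lambda_i}\le\lambda_l$ for $i<l$, and let $\lambda$ be their supremum. We introduce tuples of generators
\[
 \bar y_\eta,\quad\bar z_{\eta,\varphi},\quad\bar e_{\varphi,s}\qquad\text{for }\ \eta\in\{0,1\}^\lambda,\ \varphi\in\Phi,\ s\in\{0,1\}^{\lambda_{i(\varphi)}}.
\]
There are at most $\lambda$ tuples of the third kind. Given a function $\chi\colon\{0,1\}^\lambda\to\{0,1\}$, consider the relations
\begin{equation}\label{relations}
 A_\varphi\bar y_\eta+B_\varphi\bar z_{\eta,\varphi}=\bar e_{\varphi,\,\eta|\lambda_{i(\varphi)}}+\chi(\eta)\,c_\varphi m\qquad\text{for all }\eta\text{ and }\varphi .
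\end{equation}

To choose $\chi$ we look at the triples $(X,a,\varepsilon)$ in which $X$ is a module on a subset of $\kappa$, the element $a\in X$ does not solve $\Phi$, and $\varepsilon$ assigns values in $X$ to the $\bar e_{\varphi,s}$. There are at most $2^\lambda$ such triples. For each of them there is at most one $\chi$ for which \eqref{relations} is solvable in $X$ with $a$ in place of $m$ and with the values $\varepsilon$. Indeed, if two such functions differed at $\eta$, then subtracting the two solutions would show that $a$ solves $\Phi$. As there are $2^{2^\lambda}$ functions, we can fix a $\chi$ which belongs to no triple.

Let $N^+$ arise from $N$ by adjoining these generators and relations for all limit systems, separately for each. If $f\in\End_R(N^+)$ has an image of cardinality at most $\kappa$, then $f(m)$ solves every limit system in this image by the choice of $\chi$. So \eqref{span} gives an equation $m=\sum r_jx_j^+$ in $N^+$ where each $x_j^+$ satisfies the type of $m$ in $N$ and solves all limit systems.

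\textit{Step 2: back to $N$.} Let $F$ be a finite set of pairs $(\Phi,\eta)$. An \emph{$F$-valuation} assigns values in $N$ to the generators appearing in the relations \eqref{relations} for these pairs, in such a way that these relations hold. We claim that it extends to $F\cup\{(\Phi,\eta')\}$ for every further pair.

If $\Phi$ does not occur in $F$, we send $\bar y_{\eta'}$ and all $\bar z_{\eta',\varphi}$ to zero and define the remaining values by \eqref{relations}. Otherwise choose $(\Phi,\eta)\in F$ for which the least $i$ with $\eta|\lambda_i\ne\eta'|\lambda_i$ is as large as possible. The tuple $\bar e_{\varphi,\,\eta'|\lambda_{i(\varphi)}}$ already has a value precisely when $i(\varphi)<i$, and then it is shared with $\eta$. Let $\bar b$ be a solution of $\Phi_i(m,\bar y)$ in $N$ with witnesses $\bar w_\varphi$, and put $d=\chi(\eta')-\chi(\eta)$. We assign
\[
 \bar y_{\eta'}:=\bar y_\eta+d\,\bar b\qquad\text{and}\qquad\bar z_{\eta',\varphi}:=\bar z_{\eta,\varphi}+d\,\bar w_\varphi\quad\text{if }i(\varphi)<i.
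\]
For the other $\varphi$ we send $\bar z_{\eta',\varphi}$ to zero and define the missing value by \eqref{relations}. This proves the claim.

An equation or a formula which holds in $N^+$ involves only finitely many generators and follows from finitely many relations. By the claim, an $F$-valuation therefore defines a homomorphism to $N$ on the submodule generated by $N$ and the valued generators. This homomorphism is the identity on $N$ and preserves the formulas which hold in $N^+$.

Now choose $F$ such that this submodule contains all $x_j^+$, fix an $F$-valuation and let $x_j$ be the image of $x_j^+$. Then $m=\sum r_jx_j$ and $x_j$ satisfies $\pp(m)$. A solution of a limit system for $x_j^+$ is a finite tuple. Extending the valuation to cover it, we get a solution for $x_j$ in $N$.
\end{proof}

\subsection{Exact types}
\begin{df}
Let $p$ be a type in one variable. A \emph{$p$-system} is a system $\Phi(x,\bar y)$ such that $\exists\bar y\bigwedge\Phi_0$ lies in $p$ for every finite $\Phi_0\subseteq\Phi$. We call $p$ \emph{exact} if $m_p\in N_p$ solves every $p$-system.
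\end{df}

This is a pointwise form of local pure-injectivity, for which see \cite{Zimmermann}. If $p$ is exact, then every element satisfying $p$ solves every $p$-system. Moreover, by \eqref{relative} every $p$-system is then implied by $p\cup\{\psi\}$ for a single formula $\psi$ with $\exists\bar y\,\psi\in p$.

Suppose on the other hand that $R$ is small and $p$ is not exact. Let $\theta$ be the least cardinality of a $p$-system which $m_p$ does not solve. Then $\theta$ is infinite, and all $p$-systems of cardinality at most $\theta$ are limit systems for $m_p$. Hence Proposition \ref{limit} yields
\begin{equation}\label{twisted}
 m_p=\sum r_jx_j,\quad\text{where each $x_j$ satisfies $p$ and solves all $p$-systems of cardinality}\le\theta.
\end{equation}

\begin{lem}\label{hull}
Let $p$ be exact and let $h$ be the distinguished element of $H=H(p)$.
\begin{itemize}
\item[(a)] If $a\in N$ has type $p$, then for every finite tuple $\bar c$ in $H$ there is a tuple $\bar b$ in $N$ with $\pp(a,\bar b)=\pp(h,\bar c)$.
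\item[(b)] All finite tuples in $H/Rh$ have finitely generated types.
\end{itemize}
\end{lem}
\begin{proof}
(a) Since $\pp(h,\bar c)$ is a $p$-system, it has a solution $(a,\bar b)$. By (F2) there is a map $g\colon N\to H$ with $g(a)=h$, and we have $\pp(h,\bar c)\subseteq\pp(a,\bar b)\subseteq\pp(h,g\bar b)$. Again by (F2) some endomorphism of $H$ sends $(h,\bar c)$ to $(h,g\bar b)$. It is invertible by (F3), so the three types are equal.

(b) A formula $\exists\bar z\,(A\bar y+B\bar z=0)$ holds for $\bar c$ modulo $Rh$ if and only if $\exists\bar z\,(A\bar c+B\bar z=\bar rh)$ holds for some column $\bar r$ over $R$. Thus the type of $\bar c$ modulo $Rh$ depends only on $\pp(h,\bar c)$. By (a) it is the type of a tuple in $N_p/Rm_p$, which is a direct sum of finitely presented modules.
\end{proof}

\begin{prop}\label{exact}
Let $R$ be small. If $\wh R/p$ is noetherian, then $p$ is exact.
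\end{prop}
\begin{proof}
By noetherian induction we may assume that all types properly containing $p$ are exact. Suppose that $p$ is not, and take $\theta$, $r_j$ and $x_j$ as in \eqref{twisted}. We show by induction on $n$:

\textit{For every set $\Phi(v_1,\ldots,v_n,\bar y)$ of at most $\theta$ formulas there is a $p$-system $\Phi^*$ of cardinality at most $\theta$ with the following property. If each of $a_1,\ldots,a_n$ solves $\Phi^*$ and $(a_1,\ldots,a_n)$ solves all finite subsets of $\Phi$, then $(a_1,\ldots,a_n)$ solves $\Phi$.}

Let $n=1$. If $\Phi$ is a $p$-system, we take $\Phi^*=\Phi$. Otherwise let $\Delta$ be the set of formulas $\exists\bar y\bigwedge\Phi_0$ with $\Phi_0\subseteq\Phi$ finite. The type $p'$ generated by $p\cup\Delta$ properly contains $p$ and is therefore exact. So $\Phi$ is implied by $p'\cup\{\psi\}$ for some $\psi$ with $\exists\bar y\,\psi\in p'$. Each single implication uses only finitely many formulas of $p$. Hence there is a subset $\Phi^*\subseteq p$ of cardinality at most $\theta$ such that $\Phi^*\cup\Delta$ implies $\exists\bar y\,\psi$ and $\Phi^*\cup\Delta\cup\{\psi\}$ implies $\Phi$. This set has the required property.

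For $n>1$ we put
\[
 \Gamma=\Phi(0,v_2,\ldots,v_n,\bar y)\qquad\text{and}\qquad
 \Psi=\Phi\cup\bigcup_{j=2}^n\Gamma^*(v_j,\bar z_j)
\]
with new variables $\bar z_j$. We regard $\Psi$ as a system in $v_1$ and define $\Phi^*=\Psi^*\cup\Gamma^*$, with disjoint auxiliary variables. Let $a_1,\ldots,a_n$ be as in the statement. The elements $a_2,\ldots,a_n$ show that $a_1$ solves all finite subsets of $\Psi$, so $a_1$ solves $\Psi$. Thus there are $a_2',\ldots,a_n'$, each solving $\Gamma^*$, such that $(a_1,a_2',\ldots,a_n')$ solves $\Phi$. Each difference $a_j-a_j'$ solves $\Gamma^*$, and together they solve all finite subsets of $\Gamma$. Hence they solve $\Gamma$, and adding the two solutions completes the induction.

Now let $\Phi(x,\bar y)$ be a $p$-system of cardinality $\theta$. We apply the statement to $\Phi(\sum r_jv_j,\bar y)$ and the elements $x_j$. It shows that $m_p$ solves $\Phi$, contrary to the choice of $\theta$.
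\end{proof}

\section{Small rings are left perfect}
Throughout this section $R$ is small. By Bass' theorem (see \cite[\S28]{AF}) we have to show that $R/J$ is semisimple and that $JB\ne B$ holds for every module $B\ne0$.

\subsection{The factor ring $R/J$}
\begin{lem}\label{pure injective}
The module ${}_RR$ is pure-injective.
\end{lem}
\begin{proof}
Let $\mathfrak a$ be the group of those elements of $R$ which solve all limit systems for $1\in R$. If $\Phi(x,\bar y)$ is such a system and $r\in R$, then so is $\Phi(rx,\bar y)$, because right multiplication by $r$ is an endomorphism of ${}_RR$. Hence $\mathfrak a$ is a left ideal, and Proposition \ref{limit} gives $1\in\mathfrak a$. Every parameter from $R$ is a multiple of $1$. So an induction on the cardinality shows that every finitely solvable set of formulas with parameters in one free variable is solvable.
\end{proof}

The next proof adapts the argument of Osofsky \cite{Osofsky} for rings whose cyclic modules are injective.

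\begin{lem}\label{semilocal}
The ring $R/J$ is semisimple.
\end{lem}
\begin{proof}
By Lemma \ref{pure injective} and (F2) the ring $R/J$ is von Neumann regular. As it is small too, we may assume that $R$ is regular. Then ${}_RR$ is nonsingular, and it is injective by Lemma \ref{pure injective}.

Suppose that $R$ is not semisimple. Then it has an essential left ideal $\bigoplus_{i\in\NN}L_i$ with all $L_i\ne0$. For $A\subseteq\NN$ let $E_A$ be the injective envelope of $\bigoplus_{i\in A}L_i$ in $R$. The projection of $R=E_A\oplus E_{\NN\setminus A}$ onto $E_A$ is right multiplication by an idempotent $e_A$. We write $e_i=e_{\{i\}}$. By nonsingularity an element $a$ with $e_ia=0$ for all $i$ is zero. For the same reason we have $e_Ae_B=e_{A\cap B}$, and $e_{A\cup B}=e_A+e_B$ for disjoint $A$ and $B$.

Consider the proper left ideal
\[
 I=\{a\in R\mid ae_j=0\text{ for almost all }j\},
\]
which contains $e_A$ for finite $A$. Proposition \ref{limit} for $m=1+I\in R/I$ gives an element $r\notin I$ with $Ir\subseteq I$ such that $r+I$ solves all limit systems for $m$. For infinitely many $j$ there is an $i$ with $e_ire_j\ne0$. Each $i$ serves only finitely many $j$, because $e_ir\in I$. So there are an infinite set $Y\subseteq\NN$ and an injection $i\mapsto j(i)$ on $Y$ with $e_ire_{j(i)}\ne0$. We identify $Y$ with $\NN\times\NN$.

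Let $(g_\alpha)_{\alpha<\mathfrak b}$ be a family of functions $\NN\to\NN$ of least cardinality such that no function eventually dominates each of its members. Put $A_k=\{k\}\times\NN$ and $B_\alpha=\{(k,l)\mid l\le g_\alpha(k)\}$ and consider the system
\[
 e_{A_k}y=e_{A_k}x\quad(k\in\NN),\qquad\qquad e_{B_\alpha}y=0\quad(\alpha<\mathfrak b).
\]
It is a limit system for $m$. Indeed, for $\beta<\mathfrak b$ some $g$ eventually dominates all $g_\alpha$ with $\alpha<\beta$. With $Z=\{(k,l)\mid l>g(k)\}$ the element $y=e_Z+I$ then satisfies the equations for all $k$ and all $\alpha<\beta$.

Hence there is an $s\in R$ with $e_{A_k}(s-r)\in I$ for all $k$ and $e_{B_\alpha}s\in I$ for all $\alpha$. For each $k$ choose $i_k=(k,h(k))$ with $e_{A_k}(s-r)e_{j(i_k)}=0$. Then $e_{i_k}se_{j(i_k)}\ne0$. For some $\alpha$ we have $h(k)\le g_\alpha(k)$ for infinitely many $k$. For all these $k$ we get $e_{B_\alpha}se_{j(i_k)}\ne0$, which contradicts $e_{B_\alpha}s\in I$.
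\end{proof}

\subsection{Submodules of the injective envelope of a simple module}
Let $S=Rs$ be simple with injective envelope $E$, and let $C\ne0$ be a fully invariant submodule of $E$. An endomorphism of $E$ which does not kill $s$ is an automorphism, and thus restricts to an automorphism of $C$.

\begin{lem}\label{invariant}
The type $p$ of $s$ in $C$ is exact.
\end{lem}
\begin{proof}
Suppose not, and take $\theta$ and the $x_j$ as in \eqref{twisted}. Let $\pi\colon N_p\to C$ send $m_p$ to $s$, and choose $a$ among the $x_j$ with $\pi(a)\ne0$. Since $\pi(a)$ satisfies $p$, there is an automorphism $u$ of $E$ with $u(s)=\pi(a)$. Write $u(s)=rs$ and $u^{-1}(s)=r's$. Then $r'rs=s$, and hence $r'rm_p=m_p$.

We claim that $rm_p$ solves every system which $a$ solves. Let $\bar b$ be a solution for $a$, and let $\psi(x,v,\bar y)$ be the formula which \eqref{relative} attaches to the tuple $(a,\bar b)$. Applying $\pi$ shows $\exists\bar y\,\psi(x,rx,\bar y)\in p$. So $\psi(m_p,rm_p,\bar b')$ holds for some $\bar b'$. This gives $\pp(a,\bar b)\subseteq\pp(rm_p,\bar b')$ and proves the claim.

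Now let $\Phi(x,\bar y)$ be a $p$-system of cardinality $\theta$. Then $\Phi(r'x,\bar y)$ is one as well, since $r's=u^{-1}(s)$ has type $p$ in $C$. It is solved by $a$ and therefore by $rm_p$. Hence $m_p=r'rm_p$ solves $\Phi$, a contradiction.
\end{proof}

The tree in the following proof is Kurepa's tree of increasing sequences \cite{Kurepa}.

\begin{lem}\label{chains}
Let $\theta$ be an uncountable regular cardinal and $(C_i)_{i<\theta}$ a strictly increasing chain of non-zero finitely generated submodules of $C$. Then its union $P$ lies in a finitely generated submodule of $C$.
\end{lem}
\begin{proof}
Call a pair $(X,a)$ \emph{bad} if $X$ is a module on a subset of $\kappa$ and no homomorphism $P\to X$ sends $s$ to $a\in X$. For a bad pair we order the homomorphisms $C_i\to X$ with $s\mapsto a$ by extension. Let $\mathcal P$ be the disjoint union of these posets. It contains no strictly increasing sequence of length $\theta$.

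Let $\mathcal T$ be the tree of all strictly increasing transfinite sequences in $\mathcal P$, ordered by extension. Its elements have length less than $\theta$, and its chains have fewer than $\theta$ elements. For $\sigma\in\mathcal T$ of length $i$ let $C_\sigma$ be a copy of $C_i$, and let $N$ be the colimit of the $C_\sigma$ along the inclusions. We put $C_{<\sigma}=\sum_{l<i}C_l$. There is a homomorphism
\[
 \pi_\sigma\colon N\longrightarrow P/C_{<\sigma}
\]
which is the canonical map on $C_\tau$ for $\tau\ge\sigma$ and zero on all other $C_\tau$. For the empty sequence this shows that $s\ne0$ in $N$.

There is no homomorphism $f\colon N\to X$ for which $(X,f(s))$ is bad. Otherwise $\sigma\mapsto f|C_\sigma$ would be a strictly increasing map $\gamma\colon\mathcal T\to\mathcal P$, and the recursion $t_i=\gamma((t_l)_{l<i})$ would define a strictly increasing sequence of length $\theta$. By \eqref{span} some endomorphism of $N$ with an image of cardinality at most $\kappa$ does not kill $s$. Hence there is a homomorphism $f\colon P\to N$ with $f(s)\ne0$, and it is injective because $S$ is essential in $P$.

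Write an element $z\in N$ as $\sum_{\tau\in F}z_\tau$ with $z_\tau\in C_\tau$ and $|F|$ minimal, and shorten each $\tau$ until $z_\tau\notin C_{<\tau}$. Then $F$ is an antichain, so $\pi_\tau(z)\ne0$ for all $\tau\in F$. Moreover $\pi_\sigma(z)\ne0$ implies that $\sigma$ lies below an element of $F$. Consequently each of the sets
\[
 W_i=\{\sigma\in\mathcal T\mid\pi_\sigma f(C_i)\ne0\}
\]
has finite width, and $f(P)$ lies in the sum of the $C_\sigma$ with $\sigma\in W=\bigcup_iW_i$. The widths increase with $i$, so they are bounded since $\theta$ is regular and uncountable. By Dilworth's theorem $W$ is a finite union of chains. The lengths of its elements are thus bounded by some $\ell<\theta$.

Choose $g\colon N\to E$ such that $gf$ is the inclusion of $P$. Along each of the finitely many chains, the restrictions $g|C_\sigma$ define a map from a submodule of $C_\ell$ to $E$. We extend these maps to endomorphisms $u_1,\ldots,u_n$ of $E$. Then $P=gf(P)\subseteq\sum_ju_j(C_\ell)$, and this is a finitely generated submodule of $C$.
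\end{proof}

\subsection{Proof of Proposition \ref{perfect}}
By Lemma \ref{semilocal} it remains to exclude modules $B\ne0$ with $JB=B$. Such a module has a non-zero image in the injective envelope $E$ of some simple module $S=Rs$. So the largest submodule $C$ of $E$ with $JC=C$ is non-zero. It is fully invariant, and the type $p$ of $s$ in $C$ is exact by Lemma \ref{invariant}.

We first show that $C$ is the hull $H$ of $p$. Let $h\in H$ be the distinguished element. By Lemma \ref{hull}(a) every $c\in H$ satisfies $\pp(h,c)=\pp(s,b)$ for some $b\in C$. Hence $c\in JH$, and $h\in Rc$ if $c\ne0$. Therefore $H$ embeds into $E$ by $h\mapsto s$, with image in $C$. By (F2) there is also a map $C\to H$ with $s\mapsto h$. The composition $C\to H\to C$ extends to an automorphism of $E$ and is thus surjective. So we may identify $H$ with $C$.

Next, $C/S$ is pure-injective. Indeed $S=\{c\in C\mid Jc=0\}$ holds by Lemma \ref{semilocal}. So a finitely solvable system of linear equations over $C/S$ lifts to one over $C$, if we add to each equation a new unknown $z$ together with the equations $Jz=0$.

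We have $C\ne S$ since $JS=0$. Let $0\ne c_0\in C/S$, and let the direct summand $M$ of $C/S$ be a hull with distinguished element $c_0$. Then $JM=M$, so $M$ is not finitely generated by Nakayama's lemma. By Zorn's lemma there is a chain of finitely generated submodules of $M$ which lies in no finitely generated submodule. We may take it to be strictly increasing and indexed by an infinite regular cardinal $\theta$. Lemma \ref{chains}, applied to the preimages in $C$ and followed by the projection to $M$, shows that $\theta$ is countable.

So the union of the chain lies in the span of a sequence $c_0,c_1,c_2,\ldots$ in $M$. By Lemma \ref{hull}(b) the type of $(c_0,\ldots,c_n)$ is generated by a formula $\varphi_n$. Let $a_0\in A$ be a free realisation of $\varphi_0$ and let $g\colon A\to M$ send $a_0$ to $c_0$. As $\varphi_n$ implies $\exists y\,\varphi_{n+1}$, we can successively choose $a_1,a_2,\ldots\in A$ such that $(a_0,\ldots,a_n)$ satisfies $\varphi_n$. By (F2) there is an endomorphism $u$ of $M$ with $u(c_n)=g(a_n)$ for all $n$. It fixes $c_0$ and is therefore invertible. Thus all $c_n$ lie in the finitely generated module $u^{-1}g(A)$, a contradiction.\qed

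\section{The functors attached to the simple modules}
Let $R$ be small and $S=Rs$ simple. By means of $s$ we identify the subobjects of $\wh S$ with the types containing the equations $rx=0$ for all $r$ with $rs=0$. In this section, finite generation of such a subobject always refers to it as an object of $\G$.

Since $R$ is left perfect, every finitely presented module is a finite direct sum of modules with local endomorphism rings \cite{Rowen}. By the Crawley--J\'onsson--Warfield theorem \cite[26.5]{AF} every pure-projective module is then a direct sum of finitely presented modules.

\subsection{Semisimple quotients}
\begin{lem}\label{dichotomy}
Let $p$ be a proper subobject of $\wh S$ which is exact as a type. Then one of the following holds:
\begin{itemize}
\item[(a)] $H(p)/S$ is finitely presented and $p$ is finitely generated.
\item[(b)] $p$ has a semisimple quotient of infinite length.
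\end{itemize}
\end{lem}
\begin{proof}
Put $H=H(p)$ and $\overline H=H/S$. For a map $u\colon X\to\overline H$ with $X$ finitely presented, let $X_u$ be its pullback along $H\to\overline H$. This is an extension of $X$ by $S$, and we denote the kernel of $\wh S\to\wh{X_u}$ by $\tau(u)$. Since $X_u$ arises from $S$ by adjoining finitely many generators and relations, $\tau(u)$ is finitely generated. We have
\[
 p=\sum_u\tau(u),\qquad\tau\bigl((u,u')\bigr)=\tau(u)+\tau(u'),\qquad\tau(uv)\subseteq\tau(u).
\]
If $\tau(u)\subseteq\tau(u')$, then the relations of $X_u$ are solvable in $X'_{u'}$. So there is a map $X_u\to X'_{u'}$ which is the identity on $S$. Let $v\colon X\to X'$ be the induced map. Subtracting the two resulting maps $X_u\to H$ shows:
\begin{equation}\label{lift}
 \text{if }\tau(u)\subseteq\tau(u'),\text{ then }u-u'v\text{ lifts to }H\text{ for some }v.
\end{equation}

By Lemma \ref{hull}(b) and (F4), $\overline H$ is the directed union of its finitely presented pure submodules, and the inclusions between these split. We call $u$ \emph{radical} if it is a radical morphism into one, and hence into each, of these submodules containing its image. As in the construction of basic subgroups, we choose a maximal family $(B_i)_{i\in I}$ of indecomposable finitely presented submodules of $\overline H$ whose sum is direct and pure. Let $\iota_i$ be the inclusions. If $I$ is finite, maximality gives $\overline H=\bigoplus B_i$, and (a) holds.

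Let $I$ be infinite, and let $q$ be the sum of all $\tau(u)$ with $u$ radical. We claim that
\[
 p=q+\sum_{i\in I}\tau(\iota_i).
\]
Consider $u\colon X\to\overline H$ with $X$ indecomposable. By maximality there is a finite $I_0\subseteq I$ such that the map $X\oplus\bigoplus_{I_0}B_i\to\overline H$ is not a pure embedding. Choose a finitely presented pure submodule $Y\oplus\bigoplus_{I_0}B_i$ containing $u(X)$. The component $X\to Y$ of $u$ is not a split monomorphism, so it is radical. This proves the claim.

Put $q_i=q+\sum_{j\ne i}\tau(\iota_j)$ and suppose that $q_i=p$. By \eqref{lift} there is a map $w\colon B_i\to H$ whose composition $\overline w$ with $H\to\overline H$ differs from $\iota_i$ by a radical map and a map into $\bigoplus_{j\ne i}B_j$. Then $\overline w$ is a split monomorphism into a finitely presented pure submodule, so it induces a monomorphism in $\G$. Thus the non-zero image of $\wh w$ meets $\wh S/p$ trivially. This is impossible since $\wh S/p$ is essential in $\wh H$.

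Hence each $p/q_i$ is a non-zero quotient of $\tau(\iota_i)$ and so has a simple quotient. By the claim the canonical maps define an epimorphism $p\to\bigoplus_{i\in I}p/q_i$, and (b) follows.
\end{proof}

\subsection{Proof of Theorem \ref{noetherian}}
Suppose that $\wh S$ is not noetherian. By Zorn's lemma it has a subobject $p$ which is maximal among those that are not finitely generated. Then $\wh S/p$ is noetherian and non-zero. By Proposition \ref{exact} and Lemma \ref{dichotomy} there is a subobject $q\subseteq p$ such that
\[
 T:=p/q=\bigoplus_{i\in\NN}T_i\qquad\text{with all $T_i$ simple.}
\]
We enlarge $q$ by the $T_i$ with odd index and renumber the others. Then no finitely generated subobject of $p$ contains $q$. We note:
\begin{equation}\label{cofinite}
 \text{if }q\subseteq\beta\subseteq\wh S\text{ and }\beta\not\subseteq p,\text{ then }\wh S/\beta\text{ is noetherian.}
\end{equation}
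Indeed $\beta+p$ is finitely generated, so the semisimple object $(\beta+p)/\beta$ has finite length.

\textit{Step 1: a test module.} Let $G_i$ be the quotient of $\wh S/q$ by $\bigoplus_{j\ne i}T_j$. It is noetherian and contains $T_i$. Let $M$ be the pushout of the monomorphisms
\[
 \wh S/q\longleftarrow T\longrightarrow\bigoplus_{i\in\NN}G_i.
\]
This is a quotient of a direct sum of copies of $\wh S$. By Lemma \ref{free} there is a module $N$ with $M\subseteq\wh N$ such that $\wh N/M$ is a direct sum of finitely presented objects. In particular the finitely generated subobjects of $\wh N/M$ are finitely presented. Let $m,m_i\in N$ be the elements given by the canonical maps from $\wh S$ onto $\wh S/q$ and onto $G_i$. We regard an element $z\in N$ satisfying $q$ as a morphism $\wh S/q\to\wh N$.

\textit{Step 2: commensurability.} Call two semisimple subobjects of $\wh N$ \emph{commensurable} if their intersection has finite colength in both. This is an equivalence relation. We claim:

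\textit{If $z\in N$ satisfies $q$ and $z(T)$ has infinite length, then $z(T)$ is commensurable with $T\subseteq M$.}

The kernel $\beta$ of the map $\wh S\to\wh N/M$ induced by $z$ is finitely generated and contains $q$. So it is not contained in $p$. Hence $X=\gen z\cap M$ is finitely generated, and $\gen z/X$ is noetherian by \eqref{cofinite}. In particular $X$ is not noetherian.

For some $n$ we have $X\subseteq M_n:=\gen m+G_0+\ldots+G_n$. The quotient of $M_n$ by the noetherian object $G_0\oplus\ldots\oplus G_n$ is $\wh S/q'$, where $q'/q=T_0\oplus\ldots\oplus T_n$. The image of $X$ in it is finitely generated and not noetherian, so it does not lie in the semisimple object $p/q'$. By \eqref{cofinite} we conclude that $M_n/X$ is noetherian.

Thus $W=\gen z+M_n$ is noetherian modulo $X$, and hence modulo each of $\gen z$ and $M_n$. Since $\gen z/z(T)$ and $M_n/T$ are noetherian, so are $W/z(T)$ and $W/T$. A noetherian semisimple object has finite length, and the claim follows.

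\textit{Step 3: the contradiction.} We apply Proposition \ref{limit} to $m\in N$. As $\gen m\cong\wh S/q$ is not noetherian, there is an $a$ among the $x_j$ such that $\gen a$ is not noetherian. This element satisfies $q$, and $a(T)$ has infinite length. Choose an infinite set $I_0\subseteq\NN$ such that $a$ is a monomorphism on $\bigoplus_{I_0}T_i$, and an infinite subset $A\subseteq I_0$ with $I_0\setminus A$ infinite.

By (F1) there is a system $\Phi(x,y)$ expressing the following conditions: both $x$ and $y$ satisfy $q$, the morphism $y$ vanishes on $T_i$ for $i\notin A$, and $x-y$ vanishes on $T_i$ for $i\in A$. If we impose the last condition only for $i\le n$, then $m$ solves it with $y=\sum_{i\in A,\,i\le n}m_i$. So $\Phi$ is a limit system for $m$, and there is a solution $(a,b)$ in $N$. Now
\[
 b(T)=a\Bigl(\bigoplus_{i\in A}T_i\Bigr)
\]
has infinite length and infinite colength in $a(T)$. But by Step 2 both $a(T)$ and $b(T)$ are commensurable with $T$. This is a contradiction.\qed

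\subsection{Proof of the Main Theorem \ref{main}}\label{sub main}
If $R$ is left pure semisimple, then every element $m$ of a module $M$ lies in a finitely generated direct summand $M'$. We have $\tr_{M,m}=\tr_{M',m}$, so $R$ is small with $\kappa=|R|+\aleph_0$.

Conversely let $R$ be small. We first show that the left module $J/J^2$ is finitely generated. For this we may assume $J^2=0$. Let $S$ be simple with injective envelope $E$. Then $E$ is the hull of a subobject $p$ of $\wh S$. By Theorem \ref{noetherian} both $p$ and $\wh S/p$ are noetherian. So Proposition \ref{exact} and Lemma \ref{dichotomy} show that the semisimple module $E/S$ is finitely presented.

Let $e$ be a primitive idempotent with $Je\ne0$. Then $Re$ has a uniserial quotient of length two, so $Re/Je$ is a direct summand of some $E/S$. Hence it is finitely presented, and $Je$ is finitely generated. As $1$ is a finite sum of orthogonal primitive idempotents, the assertion follows.

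Now let $J$ be arbitrary again, and write $J=\sum_{k=1}^nRa_k+J^2$ with $a_k\in J$. By Proposition \ref{perfect} we get $J=\sum_kRa_k$. So $J^l$ is generated as a left module by the products of $l$ factors from $a_1,\ldots,a_n$. Since $J$ is T-nilpotent, K\"onig's lemma shows that $J$ is nilpotent. Therefore ${}_RR$ has finite length.

By right exactness a composition series of ${}_RR$ gives a finite filtration of $\wh R$ whose factors are quotients of objects $\wh S$ with $S$ simple. So $\wh R$ is noetherian by Theorem \ref{noetherian}. By (F1) every set of formulas in one free variable is then equivalent to a finite subset. Hence every module is pure-injective by (F2), and all pure-exact sequences split. This is equivalent to $R$ being left pure semisimple \cite[Section 4.5]{Prest}.\qed

\begin{thebibliography}{99}
\bibitem{AF} F.~W. Anderson and K.~R. Fuller, \emph{Rings and categories of modules}, second edition, Springer, 1992.
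\bibitem{Auslander} M.~Auslander, \emph{Large modules over Artin algebras}, in: Algebra, topology, and category theory, Academic Press, 1976, 1--17.
\bibitem{BKN} L.~Bican, T.~Kepka and P.~N\v{e}mec, \emph{Rings, modules, and preradicals}, Marcel Dekker, 1982.
\bibitem{FCG} R.~Fern\'andez-Alonso, H.~Chimal-Dzul and S.~Gavito, \emph{A class of rings for which the lattice of preradicals is not a set}, Int. Electron. J. Algebra \textbf{9} (2011).
\bibitem{FGP} R.~Fern\'andez-Alonso, S.~Gavito and J.~E. P\'erez-Terrazas, \emph{On the connection between the representation type of an algebra and its lattice of preradicals}, Comm. Algebra \textbf{46} (2018).
\bibitem{Hunter} R.~H. Hunter, \emph{Balanced subgroups of abelian groups}, Trans. Amer. Math. Soc. \textbf{215} (1976), 81--98.
\bibitem{Kurepa} G.~Kurepa, \emph{Ensembles ordonn\'es et leurs sous-ensembles bien ordonn\'es}, C. R. Acad. Sci. Paris \textbf{242} (1956).
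\bibitem{Osofsky} B.~L. Osofsky, \emph{Rings all of whose finitely generated modules are injective}, Pacific J. Math. \textbf{14} (1964), 645--650.
\bibitem{Prest} M.~Prest, \emph{Purity, spectra and localisation}, Cambridge University Press, 2009.
\bibitem{RRRFS} F.~Raggi, J.~R\'ios, H.~Rinc\'on, R.~Fern\'andez-Alonso and C.~Signoret, \emph{The lattice structure of preradicals}, Comm. Algebra \textbf{30} (2002), 1533--1544.
\bibitem{Rowen} L.~H. Rowen, \emph{Finitely presented modules over semiperfect rings}, Proc. Amer. Math. Soc. \textbf{97} (1986), 1--7.
\bibitem{Saroch} J.~\v{S}aroch, \emph{Approximations and Mittag-Leffler conditions -- the tools}, Israel J. Math. \textbf{226} (2018), 737--756.
\bibitem{Shelah} S.~Shelah, \emph{Kaplansky test problem for $R$-modules}, Israel J. Math. \textbf{74} (1991), 91--127.
\bibitem{Zimmermann} W.~Zimmermann, \emph{On locally pure-injective modules}, J. Pure Appl. Algebra \textbf{166} (2002), 337--357.
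\end{thebibliography}

\end{document}
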